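\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of the toric additivity criterion\\ for N\'eron models of jacobians}
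\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orecchia showed that, for a nodal curve degenerating along a normal crossing divisor in a regular scheme, a numerical condition called toric additivity decides whether the jacobian has a N\'eron model. We prove this by counting ranks in the divisor class group of the total space. The argument uses neither alignment, nor blow-ups, nor logarithmic geometry, and it does not require the base to be excellent.
\end{abstract}

\section*{Introduction}

\subsection*{Toric additivity}
Over a Dedekind scheme, every abelian variety has a N\'eron model: a smooth, separated model of finite type to which all points with values in smooth schemes extend. Over a base of higher dimension such a model is the exception, even for jacobians.

Let $S$ be a regular scheme, $D\subset S$ a normal crossing divisor, and $\C/S$ a nodal curve that is smooth over $U=S\setminus D$. Given a geometric point $s$ of $S$, let $\mu$ be the first Betti number of the dual graph of $\C_s$, or equivalently the toric rank of its jacobian. Let $\mu_1,\ldots,\mu_n$ be the corresponding numbers at the generic points of the branches of $D$ through $s$. Orecchia calls $\C/S$ \emph{toric-additive} if $\mu=\mu_1+\dots+\mu_n$ for every $s$. The purpose of this paper is to give a short proof of the following.

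\begin{theorem}[Theorem \ref{main}]\label{intro}
The jacobian $J=\Pic^0_{\C_U/U}$ has a N\'eron model over $S$ if and only if $\C/S$ is toric-additive.
\end{theorem}

This is \cite[Theorem 4.13]{Ore}, where the ``only if'' part is proved for excellent $S$.

\subsection*{Relation with earlier proofs}
Orecchia's proof is a reduction to the alignment theorem of Holmes \cite{Hol}, which settles the case where $\C$ is regular. The reduction needs a desingularization of $\C$ and a comparison of two conditions on labelled graphs. For the ``only if'' part it also needs Grothendieck's theory of component groups, Artin approximation and limits of torsion-free sheaves.

Two later works place the criterion inside a more general theory, in which N\'eron models need not be separated or quasi-compact. Poiret \cite{Poi} constructs such a model, over an excellent base and for an arbitrary discriminant, out of the Picard spaces of iterated blow-ups of $\C$. He then characterizes its separatedness by strict alignment. Holmes, Molcho, Orecchia and Poiret \cite{HMOP} construct it over a log regular base, by proving representability and a mapping property for the strict version of the logarithmic jacobian of Molcho and Wise. They show that it is separated and quasi-compact exactly when the strict tropical jacobian is quasi-finite. Their theorem does not assume excellence, so we claim novelty for the proof of Theorem \ref{intro} and not for its statement.

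We use no result from these papers, and we never modify $\C$. Besides general scheme theory, the inputs are the \'etale local equation of a node and the fact that $P=\Pic^0_{\C/S}$ is a semi-abelian scheme. The only graph theory needed is the formula for the first Betti number.

\subsection*{The proof of Theorem \ref{intro}}
Suppose for a moment that $S$ is strictly local, and put $\Phi=J(U)/P(S)$. A line bundle on $\C_U$ extends to a Weil divisor class on $\C$. A moving lemma shows that the failure of such classes to be Cartier is measured exactly by the class groups of the hypersurfaces $xy=\alpha$ at the nodes. Counting ranks, we find that $\Phi$ is finitely generated, with
\[
\rk\Phi=\mu_1+\dots+\mu_n-\mu .
\]
If a N\'eron model exists, Hensel's lemma makes $J(U)$ divisible by some prime, so the rank is zero. Conversely, if the rank is zero, we glue finitely many translates of $P$, and Zariski's main theorem shows that the result is separated.

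Several ingredients have precedents. The group $\Phi$ is the stalk of the strict tropical jacobian of \cite{HMOP}, and the principle that its finite subgroups give separated models is from that paper. The gluing imitates the construction of the N\'eron lft-model of $\mathbb G_m$ in \cite[10.1]{BLR}. The count of components and multidegrees follows the pattern of the Shioda--Tate formula and of Raynaud's description of component groups; see \cite[9.6]{BLR} and \cite{Edi}. Lemma \ref{local} is a special case of the known description of class groups of log regular local rings \cite{Ish}, and we prove it directly. Divisibility by way of Hensel's lemma is familiar from Serre and Tate \cite{ST}. The use of an ample sum of sections to control the components of nearby fibres is taken from \cite[Lemma 4.9]{Ore}.

\subsection*{Outline}
Section \ref{s1} fixes notation and states the standard facts we use. Section \ref{s2} computes the rank of $\Phi$ and finds generators that survive smooth base change. Section \ref{s3} gives one necessary and one sufficient condition for a N\'eron model to exist. Section \ref{s4} combines these results.

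\section{Preliminaries}\label{s1}

Throughout, $S$ is a regular (in particular locally noetherian) scheme and $D$ is a normal crossing divisor. That is, \'etale locally $D=V(t_1\cdots t_n)$, where the $t_i$ vanishing at any given point are part of a regular system of parameters there. We put $U=S\setminus D$ and $T_U=T\times_SU$.

We fix a \emph{nodal curve} $\C\to S$: a proper flat morphism of schemes whose geometric fibres are connected curves with at worst ordinary double points. We assume it is smooth over $U$. All these hypotheses are preserved when $S$ is replaced by a smooth $S$-scheme, or by a \emph{strict localization} $S_{(s)}=\Spec\O^{sh}_{S,s}$.

The scheme $S_{(s)}$ is the limit of the connected affine \'etale neighbourhoods of $s$. A finite collection of finitely presented schemes, morphisms and line bundles over $S_{(s)}$ therefore descends to such a neighbourhood. So do identities between them, and the properties of being \'etale, surjective, a closed immersion or relatively ample \cite[\S8, 9.6.4, 17.7.8]{EGA}. We call this \emph{spreading out}.

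\subsection{Nodal curves}\label{nodal}
For an element $\alpha$ of a ring $R$, put
\[
M(\alpha)=\Spec R[x,y]/(xy-\alpha).
\]
Every non-smooth point of $\C/S$ has an \'etale neighbourhood that admits an \'etale $S$-morphism to some $M(\alpha)$, with $\Spec R$ \'etale over $S$ \cite[Tag 0CBY]{Sta}. The non-smooth locus $\C^{ns}$ is finite and unramified over $S$, and is given by $x=y=0$ in these coordinates.

Suppose that $S=\Spec R$ is strictly local, with maximal ideal $\m$ and closed point $s$, and that $D=V(t_1\cdots t_n)$ with all $t_i\in\m$. Let $V$ be the set of irreducible components of $\C_s$ and $E$ its set of nodes. As $k(s)$ is separably closed, the components are geometrically irreducible and the nodes are rational. Each $e\in E$ has a \emph{chart}, meaning an affine \'etale neighbourhood $W_e\to\C$ with an \'etale $S$-morphism $W_e\to M(\alpha_e)$, where $\alpha_e\in\m$. A chart gives an isomorphism of henselizations
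\[
A_e:=\O^h_{\C,e}\cong\O^h_{M(\alpha_e),o},\qquad o=(\m,x,y).
\]
Being finite over $S$, the scheme $\C^{ns}$ is the disjoint union of the local schemes $F_e=\Spec A_e/(x,y)\cong\Spec R/(\alpha_e)$. These lie over $D$, and $R$ is factorial, so
\begin{equation}\label{monomial}
\alpha_e=(\text{unit})\cdot\prod_{i\in I_e}t_i^{m_{e,i}},\qquad \emptyset\neq I_e\subset\{1,\ldots,n\},\quad m_{e,i}>0 .
\end{equation}

By Hensel's lemma, for each $v\in V$ there is a section $\sigma_v$ of the smooth locus $\C^{sm}$ meeting $v$. The divisor $\sum_v\sigma_v$ is ample on $\C_s$, hence relatively ample, so it meets every irreducible component of every fibre. Each such component thus has a smooth rational point, and is geometrically irreducible.

\subsection{The relative Picard scheme}
The classes of line bundles having degree zero on all components of all geometric fibres form an open subfunctor $P=\Pic^0_{\C/S}$ of the relative Picard functor. It is a smooth, separated $S$-group scheme of finite type with semi-abelian fibres \cite[9.2/13, 9.4/1]{BLR}. In particular, multiplication by a positive integer on $P$ is quasi-finite. We put $J=P_U$. Since $P$ is separated, $P(S)$ is a subgroup of $J(U)$.

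If $\C/S$ has a section, then $\Pic_{\C/S}(T)=\Pic(\C_T)/\Pic(T)$ for every $S$-scheme $T$ \cite[8.1/4]{BLR}. For $S$ strictly local we have $\Pic(S)=\Pic(U)=0$, so the multidegree on $\C_s$ and the degree give exact sequences
\begin{gather}
0\to P(S)\to\Pic(\C)\to\Z^V\to0,\label{multideg}\\
0\to J(U)\to\Pic(\C_U)\to\Z\to0.\label{deg}
\end{gather}
The sections $\sigma_v$ map to the standard basis of $\Z^V$, and to $1\in\Z$.

\subsection{Divisor class groups}
Let $S$ be noetherian, and let $X$ be one of the schemes $\C$, $W_e$, $M(\alpha_e)$. Then $X$ is Cohen--Macaulay, and is smooth over $S$ outside codimension two. Hence $X$ is normal, and its group of Weil divisor classes is $\Cl(X)=\Pic(X^{sm})$. In particular, divisor classes can be pulled back and spread out like line bundles.

By faithful flatness, a class is Cartier at a point $p$ if and only if it vanishes in $\Cl(\O^h_{X,p})$. For a dense open $X'\subset X$ there is the usual exact sequence
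\begin{equation}\label{excision}
\O(X')^\times\xrightarrow{\ \dv\ }\bigoplus_{Z}\Z\cdot Z\to\Cl(X)\to\Cl(X')\to0,
\end{equation}
where $Z$ runs over the prime divisors of $X$ disjoint from $X'$.

\section{Toric additivity}\label{s2}

Until Section \ref{bc}, the base $S$ is strictly local and we keep the notation of Section \ref{nodal}.

\subsection{The class group of the total space}

\begin{lemma}[Moving lemma]\label{moving}
Let $X$ be $\C$ or $M(\alpha_e)$, let $p$ be a node of $X_s$, and put $A=\O^h_{X,p}$. Every class in $\Cl(A)$ is the pullback of a Weil divisor on $X$ whose support meets $X_s$ at most in $p$.
\end{lemma}

\begin{proof}
The closed fibre $\Spec A/\m A$ consists of the closed point and the generic points $\eta_1,\eta_2$ of the two branches. The $\eta_j$ lie over $X^{sm}$, so the semilocal ring of $A$ at $\{\eta_1,\eta_2\}$ is regular, and therefore has trivial class group. Hence $\Cl(A)$ is generated by the prime divisors $Z=\Spec A/\p$ containing neither $\eta_1$ nor $\eta_2$. It suffices to treat one such $Z$.

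Write $A/\p=\O^h_{Y,w}$, with $Y$ a closed subscheme of an \'etale neighbourhood $(W,w)$ of $(X,p)$. The closed fibre of $Z\to S$ is one point, so $Y\to S$ is quasi-finite at $w$. Since $R$ is henselian, $\O_{Y,w}$ is finite over $R$ \cite[18.5.11]{EGA}. It is then henselian itself, and so equals $A/\p$. Thus $Z$ is finite over $S$, and hence over the separated $S$-scheme $X$.

The finite homomorphism $\O_{X,p}\to A/\p$ is surjective modulo the maximal ideal of $\O_{X,p}$, so it is surjective by Nakayama's lemma. Therefore $Z\to X$ is a finite monomorphism, that is, a closed immersion. Its image $Z'$ meets $X_s$ only in $p$. As $\O_{Z',p}=A/\p$ is already henselian, we have $Z'\times_X\Spec A=Z$. So $Z'$ is a prime divisor with pullback $Z$.
\end{proof}

For $i\in I_e$, let $L_{e,i}$ be the divisor $V(x,t_i)$ on $M(\alpha_e)$.

\begin{lemma}\label{local}
The group $\Cl(A_e)$ is generated by the pullbacks of the $L_{e,i}$, for $i\in I_e$, and has rank $|I_e|-1$.
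\end{lemma}

\begin{proof}
We drop the index $e$ and write $M=M(\alpha)=\Spec B$. The $L_i$ are the components of $V(x)$. The ring $B[1/x]=R[x^{\pm1}]$ is factorial, with unit group $R^\times x^{\Z}$. By \eqref{excision}, the group $\Cl(M)$ is generated by the $L_i$, subject to the single relation $\dv(x)=\sum m_iL_i=0$. The map $\Cl(M)\to\Cl(A)$ is surjective by Lemma \ref{moving}. It remains to see that a divisor $L=\sum a_iL_i$ that is Cartier at $o$ is principal.

After adding a multiple of $\dv(x)$, we may assume that all $a_i\geq0$. Inside $B[1/y]=R[y^{\pm1}]$, the ideal of $L$ is then
\[
\mathfrak a=B\cap\Big(\prod_{i\in I}t_i^{a_i}\Big)R[y^{\pm1}].
\]
It is homogeneous for the grading of the $R$-algebra $B$ with $\deg y=1$ and $\deg x=-1$. By Nakayama's lemma, some homogeneous $h\in\mathfrak a$ generates $\mathfrak a$ at $o$. The annihilator of $\mathfrak a/hB$ is then a homogeneous ideal not contained in $(\m,x,y)$. Every homogeneous element outside $(\m,x,y)$ lies in $R^\times$, so $\mathfrak a=hB$.
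\end{proof}

\begin{lemma}\label{global}
The following sequence is exact:
\[
0\to\Pic(\C)\to\Cl(\C)\to\bigoplus_{e\in E}\Cl(A_e)\to0 .
\]
\end{lemma}

\begin{proof}
Lemma \ref{moving} lifts any class in one summand to a divisor avoiding the other nodes, which gives surjectivity. A class vanishing in every $\Cl(A_e)$ is Cartier at the nodes of $\C_s$, and also at its other points, where $\C$ is regular. Its non-Cartier locus is closed and misses $\C_s$, so it is empty by properness.
\end{proof}

\subsection{The rank formula}
Let $\zeta_i$ be the generic point of $V(t_i)\subset S$. Let $V_i$ and $E_i$ be the sets of components and of nodes of the geometric fibre of $\C$ over $\zeta_i$. The dual graphs over $s$ and over $\zeta_i$ have first Betti numbers
\[
\mu=|E|-|V|+1,\qquad \mu_i=|E_i|-|V_i|+1 .
\]

\begin{definition}[{\cite[Section 2.2]{Ore}}]
For $S$ strictly local, $\C/S$ is \emph{toric-additive at the closed point} if $\mu=\mu_1+\dots+\mu_n$. For general $S$, it is \emph{toric-additive at} a geometric point $s$ if this equality holds over $S_{(s)}$, and \emph{toric-additive} if it is so at every $s$.
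\end{definition}

\begin{proposition}\label{rank}
For $S$ strictly local, the group $J(U)/P(S)$ is finitely generated, of rank $\mu_1+\dots+\mu_n-\mu$.
\end{proposition}

\begin{proof}
By \eqref{monomial}, the set $E_i$ is in bijection with $\{e\in E: i\in I_e\}$, so $\sum_e|I_e|=\sum_i|E_i|$. By \eqref{multideg} and Lemmas \ref{local} and \ref{global}, the group $\Cl(\C)/P(S)$ is finitely generated, of rank
\[
|V|+\sum_{e\in E}(|I_e|-1)=1-\mu+\sum_i|E_i| .
\]

Let $K$ be the kernel of the surjection $\Cl(\C)\to\Cl(\C_U)=\Pic(\C_U)$. The prime divisors of $\C$ lying over $D$ are the closures of the components of the fibres $\C_{\zeta_i}$. These components are geometrically irreducible, so there are $\sum_i|V_i|$ of them. The group $\O(\C_U)^\times=\O(U)^\times$ is generated by $R^\times$ and $t_1,\ldots,t_n$, and the divisors of the $t_i$ are linearly independent. So \eqref{excision} gives $\rk K=\sum_i(|V_i|-1)$.

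Since $P(S)$ injects into $\Pic(\C_U)$, the sequence
\[
0\to K\to\Cl(\C)/P(S)\to\Pic(\C_U)/P(S)\to0
\]
is exact. Its last term is thus finitely generated, of rank
\[
1-\mu+\sum_i(|E_i|-|V_i|+1)=1-\mu+\sum_i\mu_i .
\]
By \eqref{deg}, that term contains $J(U)/P(S)$ with quotient $\Z$.
\end{proof}

\begin{example}
Consider Orecchia's family $y^2=x^3+x^2+uv$ over $k[[u,v]]$, with $k$ separably closed of characteristic different from $2$. Here $\mu=\mu_1=\mu_2=1$, so the rank is one. It comes from the class group $\Z$ of the quadric cone singularity of the total space.
\end{example}

\subsection{Generators after smooth base change}\label{bc}
Now let $S$ be general again. The generators found above keep generating at nearby points and after smooth base change.

\begin{proposition}\label{generators}
Let $s$ be a geometric point of $S$. After replacing $S$ by a connected affine \'etale neighbourhood of $s$, there is a finitely generated subgroup $\Lambda\subset J(U)$ such that
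\begin{equation}\tag{$*$}\label{star}
\Lambda\to J(T_U)/P(T)\text{ is onto for every strict localization $T$ of a smooth $S$-scheme.}
\end{equation}
\end{proposition}

\begin{proof}
Over $S_{(s)}$ we have the following data.
\begin{itemize}
\item[a)] Sections $\sigma_v$ of $\C^{sm}$ whose sum is relatively ample.
\item[b)] A decomposition $\C^{ns}=\coprod_{e\in E}F_e$ in which each $F_e\to S$ is a closed immersion.
\item[c)] \'Etale maps $\C\leftarrow W_e\to M(\alpha_e)$, with $\alpha_e$ as in \eqref{monomial}, such that the image of $W_e$ in $\C$ contains $F_e$.
\item[d)] Classes $c_{e,i}\in\Cl(\C)$, for $e\in E$ and $i\in I_e$, such that $c_{e,i}$ pulls back to the class of $L_{e,i}$ on $W_e$, and to zero on $W_f$ for $f\neq e$.
\end{itemize}
Indeed, Lemma \ref{global} provides classes satisfying d) over the henselian local rings at the nodes, and hence over sufficiently small charts. The image of any chart at $e$ is open, so it contains the local scheme $F_e$. By spreading out, we may assume that $S$ is connected and affine, that $D=V(t_1\cdots t_n)$ as in Section \ref{s1}, and that these data are defined over $S$. Let $\Lambda'\subset\Cl(\C)$ be generated by the $\sigma_v$ and the $c_{e,i}$.

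Let $T$ be as in \eqref{star}, with closed point $t$. Each node $q$ of $\C_t$ lies over some $F_e$, and by b) different nodes lie over different $F_e$. By c), the scheme $W_e\times_ST$ is a chart at $q$. Lemma \ref{local}, applied over $T$, shows that the $L_{e,i}$ generate $\Cl(\O^h_{\C_T,q})$; those for which $t_i$ is a unit on $T$ become empty. By d), the $c_{e,i}$ therefore generate $\bigoplus_q\Cl(\O^h_{\C_T,q})$. By a), every component of $\C_t$ is met by some $\sigma_v$, so the $\sigma_v$ generate the group of multidegrees on $\C_t$. Lemma \ref{global} and \eqref{multideg}, applied over $T$, now show that $\Lambda'$ surjects onto $\Cl(\C_T)/P(T)$, and hence onto $\Pic(\C_{T_U})/P(T)$.

As $U$ is connected, each element of $\Lambda'$ has a constant degree on the fibres of $\C_U/U$. Take for $\Lambda$ the image in $J(U)$ of the subgroup of elements of degree zero.
\end{proof}

\section{N\'eron models}\label{s3}

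\subsection{Definition and \'etale descent}

\begin{definition}[{\cite[Definition 3.1]{Ore}}]
A \emph{N\'eron model} of $J$ is an algebraic space $\N$, smooth, separated and of finite type over $S$, with an identification $\N_U=J$, such that $\N(T)\to J(T_U)$ is bijective for every smooth $S$-scheme $T$.
\end{definition}

Injectivity is automatic, because $\N$ is separated and $T_U$ is schematically dense in $T$. Consequently, extensions of a morphism $T_U\to J$ that exist \'etale locally on $T$ glue to a global one. For the same reason the mapping property also holds for smooth algebraic spaces $T$, so the commutative group law of $J$ extends to $\N$.

\begin{lemma}\label{descent}
If $J$ has a N\'eron model over each member of an \'etale cover $\{S_j\}$ of $S$, then it has one over $S$.
\end{lemma}

\begin{proof}
By the mapping property, N\'eron models are unique up to unique isomorphism and commute with \'etale base change. The models over the $S_j$ thus carry a descent datum. Descent data for algebraic spaces of finite type are effective \cite[Tag 0ADV]{Sta}, so we obtain a smooth, separated model of finite type over $S$. It has the mapping property, since this can be checked \'etale locally on $T$.
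\end{proof}

\subsection{A necessary condition: divisibility}

\begin{lemma}\label{divisible}
Suppose that $J$ has a N\'eron model $\N$ over $S$, and let $T=S_{(s)}$. Then $J(T_U)$ is $\ell$-divisible for some prime $\ell$.
\end{lemma}

\begin{proof}
Taking the colimit of the mapping property over the \'etale neighbourhoods of $s$ gives $J(T_U)=\N(T)$. The geometric fibre $\N_s$ is of finite type, so it has finitely many connected components. Choose $\ell$ invertible on $T$ and prime to their number.

The endomorphism $[\ell]$ of the smooth group $\N_T$ acts on the Lie algebra as multiplication by $\ell$, so it is \'etale. Its image in $\N_s$ is an open subgroup meeting every connected component, hence all of $\N_s$. For $a\in\N(T)$, the space $[\ell]^{-1}(a)$ is therefore \'etale over $T$ with non-empty closed fibre. As $T$ is strictly local, it has a section.
\end{proof}

\subsection{A sufficient condition: gluing translates}
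In this subsection $S$ is connected and noetherian. For $a\in J(U)$, let $S_a\supset U$ be the largest open subset of $S$ over which $a$ extends to a section of $P$. We denote the extension by $a$ as well.

\begin{lemma}\label{closed}
If $ma\in P(S)$ for some $m\geq1$, then $a(S_a)$ is closed in $P$.
\end{lemma}

\begin{proof}
Let $Z$ be the reduced closure of $a(U)$ in $P$. It lies in the preimage under $[m]$ of the section $ma$, so it is quasi-finite over $S$. By Zariski's main theorem \cite[8.12.10]{EGA}, a separated, quasi-finite, birational morphism from an integral scheme to a normal one is an open immersion. So $Z$ is the image of an extension of $a$ to some open subset of $S$. Since $Z$ contains $a(S_a)$, the two are equal.
\end{proof}

\begin{proposition}\label{gluing}
Suppose that a subgroup $\Lambda\subset J(U)$ satisfies \eqref{star} and has finite image in $J(U)/P(S)$. Then $J$ has a N\'eron model over $S$.
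\end{proposition}

\begin{proof}
Let $a_1,\ldots,a_r\in\Lambda$ represent the elements of the image, and put $S_{ij}=S_{a_i-a_j}$. Then $S_{ii}=S$, $S_{ij}=S_{ji}$ and $S_{ij}\cap S_{jk}\subset S_{ik}$. Take copies $P_1,\ldots,P_r$ of $P$, and glue $P_i$ to $P_j$ over $S_{ij}$ by
\[
z\mapsto z+(a_i-a_j).
\]
These translations satisfy the cocycle condition. We get a smooth $S$-scheme $\N$ of finite type, covered by the open subschemes $P_i$. The maps $(P_i)_U\to J$, $z\mapsto z+a_i$, glue to an isomorphism $\N_U\cong J$.

The diagonal of $\N$ meets $P_i\times_SP_j$ in the preimage of $(a_i-a_j)(S_{ij})$ under $(z,z')\mapsto z'-z$. Since $r(a_i-a_j)\in P(S)$, this set is closed by Lemma \ref{closed}. Hence $\N$ is separated over $S$.

Finally, let $T$ be a smooth $S$-scheme, $f\in J(T_U)$, and $t$ a geometric point of $T$. By \eqref{star}, over $(T_{(t)})_U$ we can write $f=b+a_i$, for some $i$ and some $b\in P(T_{(t)})$. Both $b$ and this identity spread out to an \'etale neighbourhood $T'$ of $t$. Then $b\colon T'\to P=P_i\subset\N$ extends $f$. So $f$ extends \'etale locally on $T$, and therefore globally.
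\end{proof}

\section{Toric additivity and existence of N\'eron models}\label{s4}

\begin{theorem}\label{main}
Let $S$ be a regular scheme and $\C/S$ a nodal curve, smooth over the complement $U$ of a normal crossing divisor. For a geometric point $s$ of $S$, the following are equivalent:
\begin{itemize}
\item[i)] $\C/S$ is toric-additive at $s$;
\item[ii)] the group $\Phi_s=J\big((S_{(s)})_U\big)/P(S_{(s)})$ is finite;
\item[iii)] $J$ has a N\'eron model over some \'etale neighbourhood of $s$.
\end{itemize}
Consequently, $J=\Pic^0_{\C_U/U}$ has a N\'eron model over $S$ if and only if $\C/S$ is toric-additive.
\end{theorem}

\begin{proof}
By Proposition \ref{rank}, the group $\Phi_s$ is finitely generated, and i) is equivalent to ii).

Assume iii). By Lemma \ref{divisible}, the finitely generated group $\Phi_s$ is $\ell$-divisible for some prime $\ell$, so it is finite.

Assume ii), and let $m$ be the order of $\Phi_s$. Replace $S$ by the neighbourhood of Proposition \ref{generators}, and let $\Lambda$ be the group found there. For each of the finitely many generators $a$ of $\Lambda$, the point $ma$ extends to a section of $P$ over $S_{(s)}$. After passing to a smaller connected affine \'etale neighbourhood, which preserves \eqref{star}, we thus have $m\Lambda\subset P(S)$. Now $\Lambda$ has finite image in $J(U)/P(S)$, and Proposition \ref{gluing} gives iii).

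The last assertion follows from the equivalence of i) and iii), together with Lemma \ref{descent}.
\end{proof}

\begin{corollary}
The points at which $\C/S$ is toric-additive form an open subset of $S$. It is the largest open subset over which $J$ has a N\'eron model.
\end{corollary}

\begin{proof}
Condition iii) is open in $s$, because \'etale morphisms are open. Now apply the last assertion of Theorem \ref{main} to the open subsets of $S$.
\end{proof}

\begin{thebibliography}{HMOP23}

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud.
\newblock \emph{N\'eron Models}.
\newblock Ergebnisse der Mathematik und ihrer Grenzgebiete (3), vol.~21. Springer, 1990.

\bibitem[Edi98]{Edi}
B.~Edixhoven.
\newblock On N\'eron models, divisors and modular curves.
\newblock arXiv:math/9806173, 1998.

\bibitem[EGA IV]{EGA}
A.~Grothendieck and J.~Dieudonn\'e.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique IV.
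\newblock \emph{Publ. Math. IH\'ES} 20, 24, 28, 32, 1964--1967.

\bibitem[HMOP23]{HMOP}
D.~Holmes, S.~Molcho, G.~Orecchia and T.~Poiret.
\newblock Models of Jacobians of curves.
\newblock \emph{J. Reine Angew. Math.} 801, 2023. arXiv:2007.10792.

\bibitem[Hol19]{Hol}
D.~Holmes.
\newblock N\'eron models of jacobians over base schemes of dimension greater than 1.
\newblock \emph{J. Reine Angew. Math.} 747, 2019. arXiv:1402.0647.

\bibitem[Ish22]{Ish}
S.~Ishiro.
\newblock Local log-regular rings vs.\ toric rings.
\newblock arXiv:2209.04828, 2022.

\bibitem[Ore18]{Ore}
G.~Orecchia.
\newblock A criterion for existence of N\'eron models of jacobians.
\newblock arXiv:1806.05552, 2018.

\bibitem[Poi22]{Poi}
T.~Poiret.
\newblock N\'eron models of Jacobians over bases of arbitrary dimension.
\newblock \emph{\'Epijournal G\'eom. Alg\'ebrique} 6, Article 17, 2022. arXiv:2103.06917.

\bibitem[ST68]{ST}
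J.-P.~Serre and J.~Tate.
\newblock Good reduction of abelian varieties.
\newblock \emph{Ann. of Math. (2)} 88:492--517, 1968.

\bibitem[Sta]{Sta}
The Stacks Project Authors.
\newblock \emph{The Stacks Project}.
\newblock \url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
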